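# Exact criteria for the Drude weight of rings with substitution potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously whether tight-binding rings with substitution potentials conduct, at arbitrary potential strength. The Thue–Morse ring at filling $\nu$ has a positive limiting Drude weight if and only if $\nu\neq1/2$ and $\sum_n\prod_{j=1}^n4\sin^2(2^j\pi\nu)$ converges. For the period-doubling ring we classify all rational fillings; for instance, it conducts at $1/3$ and insulates at $2/3$. Neither criterion depends on the strength of the potential. The half-filled paper-folding ring, previously classified numerically as a conductor, is an insulator. For strengths below 2 its Drude weight decays only as $(\log N)^{-1/2}$ in the ring length $N$.

## 1 Introduction

Substitution potentials are ordered but not periodic, and the best known examples have Cantor spectra of zero measure. Band theory therefore does not tell us whether they conduct at a given filling. Two quantities suited to this question are the Drude weight [2] and the persistent current [3] of a ring threaded by a flux $\phi$, with Hamiltonian

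$$H=-\sum_{k=1}^N\left(e^{2\pi i\phi/N}c_k^\dagger c_{k+1}+{\rm h.c.}\right)+\sum_{k=1}^NV_kc_k^\dagger c_k .$$

Let $\mathcal E(\phi)$ be the sum of the lowest $M$ one-particle levels. As in [1], we put

$$I(\phi)=\mathcal E'(\phi),\qquad D=N\mathcal E''(\phi_{\min}),$$

where $\phi_{\min}=1/2$ for even $M$ and $\phi_{\min}=0$ for odd $M$. We fix a filling $0<\nu<1$ and let $N=2^m\to\infty$ with $M-\nu N$ bounded. The ring is a *conductor* if $D\to D_\infty>0$ and $NI(\phi)\to D_\infty(\phi-\phi_{\min})$ for $|\phi-\phi_{\min}|<1/2$. It is an *insulator* if both limits are zero.

Pellegrino [1] diagonalized such rings for $N\le256$ at $\nu=1/2$ and $\nu=1/4$. He found the quarter-filled Thue–Morse (TM) ring and the half-filled paper-folding (PF) ring to be conductors. The other TM and PF cases and both period-doubling (PD) cases were insulators. The Rudin–Shapiro case was not clearly classified. Rings with aperiodic hopping had been examined in [4].

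Much is known about the infinite chains. The TM trace map, the gaps and a countable set of energies with extended states go back to Axel and Peyrière [5] and Bellissard [6]. Those energies yield transport bounds [7] and correspond to the dyadic fillings below. Liu and Lv recently proved that the TM spectrum has dimension one [8]. The PD trace map and gaps were analysed in [9, 10]. For general potentials, conductances integrated over an energy window characterize the absolutely continuous spectrum [11]. These results do not decide the Drude weight at a prescribed non-dyadic filling, since the absence of a gap does not make it positive.

The aim of this paper is to decide that question for TM at every filling and for PD at every rational filling. We also settle the two PF cases of [1], one of which turns out differently from the numerical classification. Several tools have precedents. The Gram determinant of solutions appears in [12], and our scaling limit resembles the clock behaviour of [13]. A square-summability condition like ours governs measurable eigenfunctions in [14]. The PF recursion is a form of the folding lemma for continued fractions [15].

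Section 2 introduces the potentials and transfer matrices. Sections 3.1 and 3.2 reduce $I$ and $D$ to a Gram determinant, and Sections 3.3–3.5 treat the three sequences. Section 4 discusses the results.

## 2 Substitution potentials and transfer matrices

The substitutions $\sigma$ are

- TM: $a\to ab,\ b\to ba$;
- PD: $a\to ab,\ b\to aa$;
- PF: $a'\to a'b',\ b'\to c'b',\ c'\to a'd',\ d'\to c'd'$, with $a',b'$ read as $a$ and $c',d'$ read as $b$.

The ring carries $\sigma^m(a)$, or $\sigma^m(a')$ for PF. The potential is $-v$ on $a$ and $v$ on $b$, where $v=\lambda/2>0$. This differs by a constant from the values $0,\lambda$ used in [1].

The words $\sigma^n(\alpha)$, with $\alpha$ a letter, are the *blocks* of level $n$. A word is *legal* if it occurs in some block. Inspection of the rules gives two properties.

**(P1)** For some $r$, every $\sigma^r(\alpha)$ contains all legal two-letter words.

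**(P2)** The last letter of any $\sigma(\alpha)$, followed by the first letter of any $\sigma(\beta)$, is a legal word.

Consider solutions of $\psi_{k+1}+\psi_{k-1}=(V_k-E)\psi_k$ along a word $w$ of length $N\ge2$. Let $u(j,\cdot)$ be the solution with $u(j,j)=0$ and $u(j,j+1)=1$. For $k>j$, $u(j,k)$ is the determinant of $H-E$ on the sites strictly between $j$ and $k$. The transfer matrix $T(w)\in SL_2(\mathbb R)$ maps $(\psi_1,\psi_0)$ to $(\psi_{N+1},\psi_N)$. We write $\Delta={\rm tr}\,T$, and a dot denotes $d/dE$.

Define vectors $\mathbf l_k$ by $\psi_k=\mathbf l_k\cdot(\psi_1,\psi_0)$, and put

$$G(w)=\sum_{k=1}^N\mathbf l_k\mathbf l_k^\top,\qquad g(w)^2=\det G(w)=\sum_{1\le j<k\le N}u(j,k)^2. \tag{1}$$

The last equality is the Cauchy–Binet formula. If $J$ is the rotation by $\pi/2$, multiplying out the one-site matrices gives

$$T(E+z)=T(E)\,(1+zJ\mathbf l_N\mathbf l_N^\top)\cdots(1+zJ\mathbf l_1\mathbf l_1^\top). \tag{2}$$

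Thus $\dot\Delta={\rm tr}(TJG)$. The symmetric part of $TJ$ has determinant $1-\Delta^2/4$, so the arithmetic–geometric mean inequality yields

$$g\sqrt{4-\Delta^2}\le|\dot\Delta|\qquad\text{if }|\Delta|<2. \tag{3}$$

The positive quadratic forms of determinant one make up the hyperbolic plane, with $2\cosh d(F,F')={\rm tr}(F^{-1}F')$. Unimodular changes of basis are isometries. Attach to $w$ the entry form $F^-=G/g$ and the exit form $F^+=(T^{-1})^\top F^-T^{-1}$. In the coordinates at the junction, the Gram form of a concatenation $ww'$ is $g(w)F^+(w)+g(w')F^-(w')$. Hence, with $d=d(F^+(w),F^-(w'))$,

$$g(ww')^2=g(w)^2+g(w')^2+2g(w)g(w')\cosh d. \tag{4}$$

In particular $g$ is superadditive. A normalized positive combination of two forms lies on the geodesic segment joining them. Therefore $F^-(ww')$ is within distance $d$ of $F^-(w)$, and $F^+(ww')$ is within distance $d$ of $F^+(w')$.

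We use the following standard facts [16].

- For the ring, $\det(H-E)=\Delta_m(E)-2\cos2\pi\phi$, and $\Delta_m$ has $N$ simple real zeros.
- Between the $M$-th and $(M+1)$-th zeros lies one critical point $c$. It satisfies $(-1)^M\Delta_m(c)\ge2$, with equality only if $T(c)=\pm1$.
- If $Z_m(E)$ counts the zeros below $E$, then $Z_m/N$ converges uniformly to the integrated density of states $\mathcal N$. This function is continuous, and its points of increase form the spectrum of the infinite chain.

## 3 Results

### 3.1 Persistent currents

Put $t=2\pi(\phi-\phi_{\min})\in(-\pi,\pi)$ and $P_t=(-1)^M\Delta_m+2\cos t$.

**Lemma 1.** *With $g$ evaluated for the word on the ring at energy $c$,*

$$I=2\sin t\int_{\mathbb R}\frac{dy}{P_t(c+iy)},\qquad D=4\pi N\int_{\mathbb R}\frac{dy}{P_0(c+iy)}, \tag{5}$$

$$|I|\le4\pi/g,\qquad 0\le D\le4\pi^2N/g. \tag{6}$$

*Proof.* The levels $E_j$ are the zeros of $P_t$, and exactly $M$ of them lie below $c$. Since $dE_j/dt=2\sin t/\dot P_t(E_j)$, the residue theorem gives (5).

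Webb's simplex slicing inequality [17] states that for real $a_j$, not all zero, with $\sum a_j=0$,

$$0\le\frac1{2\pi}\int_{\mathbb R}\prod_j(1+ia_jy)^{-1}dy\le\Big(2\sum_ja_j^2\Big)^{-1/2}.$$

Take $a_j=1/(c-E_j)$. Then $\sum a_j=0$ and $\sum a_j^2=|\ddot\Delta(c)|/P_t(c)$. Also $P_t(c)\ge(|\Delta(c)|+2)\cos^2(t/2)$. So (6) follows once we show that $(|\Delta|+2)|\ddot\Delta|\ge2g^2$ at $c$.

Extend the potential periodically. Differentiating the determinant gives

$$\dot\Delta=-\sum_ju(j,j+N),\qquad \ddot\Delta=2\sum_{j<k}u(j,k)\,u(k,j+N).$$

If $T=\pm1$, then $u(k,j+N)=\mp u(j,k)$, so

$$|\ddot\Delta|=2g^2. \tag{7}$$

Otherwise there are real Floquet solutions $\psi^\pm$ with multipliers $\rho^{\pm1}$, where $1<|\rho|<|\Delta|$. Normalize them so that $u(j,k)=X-Y$, with $X=\psi_j^-\psi_k^+$ and $Y=\psi_j^+\psi_k^-$. The condition $\dot\Delta=0$ says that $\sum_j\psi_j^+\psi_j^-=0$, whence $\sum_{j<k}XY\le0$. Since $u(k,j+N)=\rho Y-X/\rho$,

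$$\tfrac12|\ddot\Delta|=\sum_{j<k}\Big(\frac{X^2}{|\rho|}+|\rho|Y^2\Big)-|\Delta|\sum_{j<k}XY\ \ge\ \frac1{|\rho|}\sum_{j<k}(X-Y)^2=\frac{g^2}{|\rho|}.\qquad\square$$

### 3.2 Drude weight

For $n\ge1$ let

$$\gamma_n(E)=2^{-n}\min_\alpha g(\sigma^n(\alpha)),\qquad\Gamma(E)=\lim_n\gamma_n(E)\in(0,\infty].$$

The functions $\gamma_n$ are continuous, and they increase with $n$ by superadditivity.

**Proposition 2.**

*(a) If $\Gamma(E)=\infty$ whenever $\mathcal N(E)=\nu$, the ring is an insulator.*

*(b) Suppose that $\gamma_{n+1}(E)/\gamma_n(E)\to1$ and $Z_m(E)=\nu N+O(1)$. Then*

$$\gamma_m(E)D\to4\pi,\qquad\gamma_m(E)NI(\phi)\to4\pi(\phi-\phi_{\min}).$$

*In particular, if $\Gamma(E)<\infty$ and $Z_m(E)=\nu N+O(1)$, the ring is a conductor with $D_\infty=4\pi/\Gamma(E)$.*

*(c) Suppose that $\Gamma(E)<\infty$. Then $\mathcal N(E')\ne\mathcal N(E)$ for all $E'\neq E$. Moreover $\dot\Delta_m(E)=O(N)$, and $2^{-n}g(\sigma^n(\alpha))\to\Gamma(E)$ for every $\alpha$. If $A_n,B_n$ are transfer matrices of blocks of level $n$, then $\sum_n|\det(A_nB_n-B_nA_n)|<\infty$.*

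*Proof.* (a) Along any subsequence on which $c$ converges, the limit $E$ has $\mathcal N(E)=\nu$. Along it, $\liminf\gamma_m(c)\ge\gamma_n(E)$ for each $n$. Hence $\gamma_m(c)\to\infty$, and (6) applies.

(b) Put $\eta_n=\gamma_{n+r}/\gamma_n-1$, which tends to zero. By (P1) and superadditivity, every legal word $\alpha\beta$ satisfies

$$g(\sigma^n(\alpha\beta))\le2^n\gamma_n(2+2^r\eta_n).$$

Let $\delta_n$ be the largest distance between $F^+(\sigma^n(\alpha))$ and $F^-(\sigma^n(\beta))$ over legal $\alpha\beta$. Comparison with (4) gives

$$1\le\frac{g(\sigma^n(\alpha))}{2^n\gamma_n}\le1+2^r\eta_n,\qquad\delta_n^2\le2^{r+2}\eta_n. \tag{8}$$

By (P2) and the remark after (4), every exit form of level $n$ is within $3\delta_{n-1}$ of every entry form of level $n$. Choose a unimodular basis in which one of these forms is the identity. In that basis every block of level $n$ has

$$T=\text{a rotation}+O(\delta_{n-1}),\qquad G=2^n\gamma_n(1+o(1)). \tag{9}$$

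Let $z$ range over a compact subset of $\mathbb C$. Fix a large $l$ and cut the ring into $2^l$ blocks of level $m-l$. By (2) and (9), at energy $E+z/(N\gamma_m)$ each block has transfer matrix

$$(\text{a rotation})\cdot\big(1+2^{-l}zJ+O(4^{-l})\big)+o(1).$$

Rotations commute with $J$, so the product is a rotation times $e^{zJ}$, up to $O(2^{-l})+o(1)$. Letting $l$ grow slowly with $m$, we obtain real numbers $\chi_m$ such that

$$\Delta_m\Big(E+\frac z{N\gamma_m}\Big)-2\cos(\chi_m+z)\to0\quad\text{locally uniformly}. \tag{10}$$

By Hurwitz's theorem, the zeros in the variable $z$ are asymptotically spaced by $\pi$. Since $M-Z_m(E)$ is bounded, so is $N\gamma_m(c-E)$. As $c$ is a critical point at which $(-1)^M\Delta_m>0$, it follows that

$$P_t\big(c+z/(N\gamma_m)\big)\to2\cos z+2\cos t .$$

All zeros of $P_t$ are real, and at least two of them stay at bounded $z$. Factorizing $P_t$ therefore gives

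$$|P_t(c+iy/(N\gamma_m))|\ge(2+2\cos t)(1+y^2/C).$$

Now (b) follows from (5) by dominated convergence, because $\int dy/(2\cosh y+2\cos t)=t/\sin t$.

(c) Here $\sum\eta_n<\infty$, so (8)–(10) hold and $\sum\delta_n^2<\infty$. In the basis of (9) we have $A_nB_n-B_nA_n=O(\delta_{n-1})$. This proves every claim except the first.

By (10), each one-sided neighbourhood of $E$ contains an unbounded number of zeros of $\Delta_m$. These zeros are the levels at $\phi=1/4$. But an interval $[E_0-h,E_0+h]$ disjoint from the spectrum of the infinite chain contains at most two levels. Otherwise some nonzero combination $\psi$ of eigenvectors would vanish at sites $1$ and $N$. After a gauge transformation it would satisfy $\|(H-E_0)\psi\|\le h\|\psi\|$ in the infinite chain, a contradiction. So $\mathcal N$ is not constant on either side of $E$. $\square$

To show that $\Gamma$ is finite we will combine (3) with an elementary estimate.

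**Lemma 3.** *Suppose that nonnegative sequences satisfy, for large $n$,*

$$U_{n+1}\le(1+a_n^2)U_n+a_nW_n,\qquad W_{n+1}\le q_nW_n+a_nU_n .$$

*If $\sum a_n^2<\infty$, $q_n$ is bounded and $\limsup q_nq_{n+1}<1$, then $U_n$ and $W_n$ are bounded.*

*Proof.* We have $q_j\cdots q_{n-1}\le Cq^{n-j}$ for some $q<1$. Put $U_n^*=1+\max_{j\le n}U_j$. Then $W_n\le Ch_nU_n^*$, where $h_n=q^n+\sum_{j<n}q^{n-j}a_j$ is square summable. Hence $U_{n+1}^*\le(1+a_n^2+Ca_nh_n)U_n^*$, and the product of these factors converges. $\square$

In the next two sections we compare the trace maps with the orbit of the free chain at the same filling:

$$\theta_n=2^n\pi\nu,\qquad X_n=2\cos\theta_n,\qquad S_n=2\sin\theta_n .$$

It satisfies $X_{n+1}=2-S_n^2=X_n^2-2$ and $S_{n+1}=X_nS_n$. A filling is *dyadic* if it has the form $j/2^n$.

### 3.3 Thue–Morse rings

**Theorem 1.** *For every $\lambda>0$, the TM ring is a conductor if $\nu\ne1/2$ and*

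$$\sum_{n\ge1}\ \prod_{j=1}^n4\sin^2(2^j\pi\nu)<\infty. \tag{11}$$

*Otherwise it is an insulator. At quarter filling,*

$$D_\infty=\frac{64\pi}{(2+\lambda^2)\sqrt{(4+\lambda^2)(8+\lambda^2)}}. \tag{12}$$

*Proof.* **Step 1: the trace map and the filling.** Let $A_n,B_n$ be the transfer matrices of $\sigma^n(a),\sigma^n(b)$. For $n\ge1$ they have the same trace $x_n=\Delta_n$, and [5, 6]

$$x_1=E^2-v^2-2,\qquad x_2=x_1^2-2-\lambda^2,\qquad 2-x_{n+2}=x_n^2(2-x_{n+1}).$$

The set $\{x_2\le2\}$ consists of two intervals, one on each side of $E=0$. On it put $s_1=-{\rm sgn}(E)\sqrt{2-x_2}$ and $s_{n+1}=x_ns_n$, so that $x_{n+1}=2-s_n^2$. With $\zeta_n=x_n+is_n$ and $\epsilon_n=|\zeta_n|^2-4$, we have

$$\zeta_{n+1}=\tfrac12(\zeta_n^2-\epsilon_n),\qquad\epsilon_{n+1}=s_n^2\epsilon_n,\qquad\epsilon_1=\lambda^2. \tag{13}$$

As $E$ crosses the two intervals, $\varphi_1=\arg\zeta_1$ runs through $[0,\pi]$ and then $[\pi,2\pi]$. Define continuous arguments of the $\zeta_n$ by

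$$\varphi_{n+1}=2\varphi_n+\omega_n,\qquad\omega_n=\arg(1-\epsilon_n\zeta_n^{-2})\in(-\tfrac\pi2,\tfrac\pi2),$$

and extend them continuously by constants to all real $E$.

Then $\varphi_n$ goes from $0$ to $2^n\pi$. Since $x_n$ has degree $2^n$, each value $(j-\frac12)\pi$ with $1\le j\le2^n$ is taken exactly once, at the $j$-th zero of $x_n$. Thus $|\pi Z_n-\varphi_n|\le\pi$ and $\pi\mathcal N=\lim2^{-n}\varphi_n$.

In particular $\mathcal N=1/2$ between the two intervals. By Proposition 2(a,c), the half-filled ring is an insulator.

From now on let $\mathcal N(E)=\nu\ne1/2$, so that $E$ is interior to one of the two intervals. Then

$$\theta_n-\varphi_n=\sum_{j\ge n}2^{n-j-1}\omega_j,\qquad|\omega_j|\le|\tan\omega_j|\le\tfrac18\epsilon_j|s_{j+1}|. \tag{14}$$

Since $|\omega_j|<\pi/2$, we get $Z_m(E)=\nu N+O(1)$.

For fixed $\epsilon_n$, the map $\varphi_n\mapsto\varphi_{n+1}$ is increasing and doubles the multiples of $\pi/2$. So $\varphi_n\ge j\pi$ implies $\theta_n\ge j\pi$, and likewise for $\le$. Consequently

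$$s_nS_n>0\quad\text{whenever }S_n\neq0. \tag{15}$$

**Step 2: dyadic fillings.** Let $\nu=(2j-1)/2^{L+1}$ with $L\ge1$, so that the series (11) terminates. Take for $E$ the $j$-th zero of $x_L$, where $\mathcal N=\nu$. At this energy $s_{L+1}=0$, $x_{L+1}=-2-\epsilon_L$, and $x_n=2$ for $n\ge L+2$.

For $m\ge L+3$, the function $\Delta_m=2-s_{m-1}^2$ has a critical point with value 2 at $E$. So (7) gives $g=|\dot s_{m-1}|=2^{m-L-3}|x_{L+1}s_L\dot x_L|$. By Proposition 2 the ring conducts, with

$$\Gamma=2^{-L-3}|\dot x_L|(2+\epsilon_L)\sqrt{4+\epsilon_L}.$$

For $L=1$ we have $|\dot x_1|=\sqrt{8+\lambda^2}$, which gives (12).

In the remaining steps $\nu$ is not dyadic, and $R_n=|S_1\cdots S_{n-1}|$. Condition (11) reads $\sum R_n^2<\infty$.

**Step 3: $\Gamma(E)<\infty$ if and only if $\sum\epsilon_n<\infty$.** For $A,B\in SL_2$ with traces $x,y$ and ${\rm tr}\,AB=z$, Fricke's identity states that

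$$-\det(AB-BA)=x^2+y^2+z^2-xyz-4. \tag{16}$$

For $A_n,B_n$ the right side equals $\epsilon_{n+1}$. Proposition 2(c) gives one implication.

Conversely, let $\sum\epsilon_n<\infty$. Put $\kappa_n=\lambda s_1\cdots s_{n-1}$, so that $\kappa_n^2=\epsilon_n$. Then

$$\dot\zeta_{n+1}=\zeta_n\dot\zeta_n-\kappa_n\dot\kappa_n,\qquad\dot\kappa_{n+1}=s_n\dot\kappa_n+\kappa_n\dot s_n .$$

Apply Lemma 3 with $U_n=2^{-n}|\dot\zeta_n|$, $W_n=2^{-n}|\dot\kappa_n|$, $a_n=|\kappa_n|$ and $q_n=|s_n|/2$. This is allowed because $q_nq_{n+1}=s_n^2|x_n|/4$, whose maximum on the circle $x^2+s^2=4$ is $4/(3\sqrt3)<1$. Hence $\dot x_n=O(2^n)$.

Since $\nu$ is not dyadic, $|X_n|\le\sqrt2$ infinitely often. By (14), $x_n-X_n\to0$. So (3) bounds $\gamma_n$ along a subsequence, and $\Gamma<\infty$.

**Step 4: $\sum\epsilon_n<\infty$ implies (11).** We have $|S_n|\le|s_n|+2|\theta_n-\varphi_n|$. With (14) this gives

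$$\Big|\frac{S_n}{s_n}\Big|\le1+\frac14\sum_{j\ge n}\epsilon_j\prod_{i=n}^j\frac{|x_i|}2 .$$

By (13), $\epsilon_j=\epsilon_j^{3/4}\epsilon_n^{1/4}\prod_{i=n}^{j-1}|s_i|^{1/2}$. The maximum of $|s|^{1/2}|x|/2$ on the circle is $(16/27)^{1/4}<0.9$. For large $n$, therefore,

$$|S_n/s_n|\le1+C\sum_{j\ge n}0.9^{\,j-n}(\epsilon_j+\epsilon_n).$$

The product of the right sides converges. So $R_n^2\le C\epsilon_n$, and (11) holds.

**Step 5: (11) implies $\sum\epsilon_n<\infty$ for some $E$ with $\mathcal N(E)=\nu$.** Here $\epsilon_n$ is not known in advance to become small, so a perturbative argument is not available. We use the Lorentz product of the two orbits,

$$b_n=x_nX_n+s_nS_n-4 .$$

Substituting the two recursions gives the exact identity

$$b_{n+1}=s_nS_n\,b_n-2(s_n-S_n)^2. \tag{17}$$

First consider a dyadic filling $(2j-1)/2^{L+1}$ and the energy of Step 2. There $x_L=X_L=0$, so $b_L=2\sqrt{4+\epsilon_L}-4\ge0$. By (15) and (17), $b_n\ge0$ for all $n\le L$. Let these fillings tend to $\nu$, and take a limit point $E$ of the corresponding energies. By continuity, $\mathcal N(E)=\nu$ and $b_n\ge0$ for every $n$.

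At this energy (17) gives

$$b_{n+1}\le s_nS_nb_n,\qquad2(s_n-S_n)^2\le s_nS_nb_n. \tag{18}$$

The first inequality and (13) imply

$$b_n\le C_1\sqrt{\epsilon_n}\,R_n,\qquad C_1=b_1/\lambda. \tag{19}$$

Next we bound $\epsilon_n$ in terms of $b_n$. Drop the index $n$, and put $\rho=s/S>0$ and $Q=4b+b^2$. The second inequality in (18) reads $\rho+\rho^{-1}\le2+b/2$. Hence $4(\rho^{\pm1}-1)^2\le Q$, and so

$$(s-S)^2\le Q,\qquad(X/\rho-X)^2\le Q.$$

Now use the second inequality in (18) at index $n+1$, followed by the first at index $n$. This gives $2(xs-XS)^2\le xXs^2S^2b$. Since $xX\le4+b$, we obtain $(x-X/\rho)^2\le2Q$, and therefore $(x-X)^2\le6Q$. Thus

$$\epsilon=2b+(x-X)^2+(s-S)^2\le30b+7b^2 .$$

Inserting (19) yields $\epsilon_n\le30C_1\sqrt{\epsilon_n}R_n+7C_1^2\epsilon_nR_n^2$. Under (11) we have $R_n\to0$, so $\sqrt{\epsilon_n}\le60C_1R_n$ for large $n$. Hence $\sum\epsilon_n<\infty$.

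Steps 3–5 and Proposition 2(a,b) complete the proof. $\square$

### 3.4 Period-doubling rings

For rational non-dyadic $\nu$, the sequence $(-1)^j\cot(2^j\pi\nu)$ is eventually periodic. Let $\mu(\nu)$ be its mean over a period.

**Theorem 2.** *Let $\lambda>0$ and let $\nu$ be rational. The PD ring is a conductor if $\nu$ is not dyadic and $\mu(\nu)>0$. Otherwise it is an insulator.*

*Proof.* **Step 1: the trace map and the filling.** The words $\sigma^n(a)$ and $\sigma^n(b)$ differ only in their last letter. The traces $x_n,y_n$ of their transfer matrices satisfy [9]

$$x_{n+1}=x_ny_n-2,\qquad y_{n+1}=x_n^2-2,\qquad y_0-x_0=\lambda .$$

With $u_n=x_0\cdots x_{n-1}$, it follows that

$$e_n:=x_n-y_n=-(-1)^n\lambda u_n,\qquad x_{n+1}=x_n^2-2+(-1)^n\lambda u_{n+1}. \tag{20}$$

The coefficient of the last potential value in the trace is $u(0,2^n)$. So $u_n$ is the determinant of $H-E$ on the common prefix of the two blocks.

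The infinite chain consists of copies of this prefix separated by single sites. By interlacing, $j\le2^n\mathcal N(E)\le j+1$ when $u_n$ has $j$ zeros below $E$. In particular $\mathcal N=j/2^n$ at the $j$-th zero of $u_n$. If $\mathcal N(E)=\nu$, it also follows that $Z_m(E)=\nu N+O(1)$, and that $u_nS_n>0$ whenever $S_n\ne0$.

**Step 2: dyadic fillings.** Let $\nu=(2j-1)/2^{L+1}$ with $L\ge0$, and let $E$ be the $(2j-1)$-th zero of $u_{L+1}$. Then $\mathcal N(E)=\nu$, $u_L\ne0$ and $x_L=0$. Hence $x_{L+1}=y_{L+1}=-2$, and all later traces equal 2.

Differentiating the trace map shows that, for $n\ge L+1$,

$$|2\dot x_n+\dot y_n|=2\cdot4^{n-L-1}|\dot x_Ly_L|\neq0 .$$

Since $\dot y_n=2x_{n-1}\dot x_{n-1}$, this excludes $\dot x_n=O(2^n)$. By Proposition 2(c), $\Gamma$ is infinite at $E$ and at any other energy with the same filling. The ring is an insulator.

From now on $\nu$ is rational and not dyadic, so $|X_n|$ and $|S_n|$ are bounded away from zero.

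**Step 3: comparison with the free orbit.** Define $H_n$, $\rho_n$ and $\ell_n$ by

$$H_n=\frac{S_n}{\lambda u_n}>0,\qquad\rho_n=\frac{H_{n+1}}{H_n}=\frac{X_n}{x_n},\qquad X_n-x_n=(-1)^n\lambda u_n\ell_n .$$

Equation (20) becomes $\ell_n=(1-\ell_{n+1})/(1+\rho_n)$. At the dyadic fillings and energies of Step 2 we have $\ell_L=0$, and hence $0\le\ell_n\le1$ for $n\le L$. Passing to a limit as for TM, we obtain an energy $E$ with $\mathcal N(E)=\nu$ and $0\le\ell_n\le1$ for all $n$. By Proposition 2(c), no other energy of this filling can have finite $\Gamma$. We work at this $E$.

Put

$$\Phi_n=\frac{4-x_nX_n}{\lambda u_nS_n}=H_n+(-1)^n\ell_n\cot\theta_n=H_n+O(1).$$

We have $4-(x^2-2)(X^2-2)=xX(4-xX)+2(x-X)^2$. Together with (20), this gives the counterpart of (17):

$$\Phi_{n+1}=\Phi_n+(-1)^{n+1}\cot\theta_{n+1}+\frac{2\rho_n\ell_n^2}{X_n^2H_n}. \tag{21}$$

The last term is nonnegative. If $\mu>0$, then $H_n\ge\mu n-C$, and $|e_n|=|S_n|/H_n$ is square summable.

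Conversely, suppose that $\sum e_n^2<\infty$ and $\mu\le0$. Then $H_n\to\infty$ and $\rho_n\to1$. Summing (21) over a period $p$ gives $\Phi_{n+p}\le\Phi_n+C/\Phi_n$ for large $n$. So $H_n^2=O(n)$, which contradicts $\sum e_n^2<\infty$. Thus $\sum e_n^2<\infty$ exactly when $\mu>0$.

**Step 4: $\Gamma(E)<\infty$ if and only if $\sum e_n^2<\infty$.** The right side of (16) now equals $e_n^2$, so Proposition 2(c) gives one implication. For the other, put $\kappa_n=e_n/3$ and $\xi_n=x_n-\kappa_n$. Then

$$\xi_{n+1}=\xi_n^2-2-\kappa_n^2,\qquad\kappa_{n+1}=-(\xi_n+\kappa_n)\kappa_n .$$

Since $\xi_n-X_n\to0$, we have $4-\xi_{n+1}^2=\xi_n^2(4-\xi_n^2)(1+O(\kappa_n^2))$. Differentiating the two recursions shows that Lemma 3 applies with

$$U_n=\frac{2^{-n}|\dot\xi_n|}{\sqrt{4-\xi_n^2}},\qquad W_n=2^{-n}|\dot\kappa_n|,\qquad a_n=C|\kappa_n|,\qquad q_n=\tfrac12|\xi_n+2\kappa_n| .$$

So $\dot x_n=O(2^n)$, and (3) gives $\Gamma<\infty$. Proposition 2 completes the proof. $\square$

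### 3.5 Paper-folding rings

Let $L_1=R_1=1+v^2/2$, $C_1=1$ and $\tau_1=-v^2$, and define

$$\begin{aligned}L_{n+1}&=2L_n+2\tau_nC_n+\tau_n^2R_n,&\qquad C_{n+1}&=-2L_n,\\ R_{n+1}&=2L_n-2\tau_nC_n+\tau_n^2R_n,&\tau_{n+1}&=\tau_n^2.\end{aligned} \tag{22}$$

**Theorem 3.** *For every $\lambda>0$, the PF ring is an insulator at $\nu=1/2$ and at $\nu=1/4$. For $\lambda<2$, the limit $K=\lim2^{-n}L_n$ exists and is positive, and at half filling*

$$D\sim\frac{16\pi}{\lambda K\sqrt{\log_2N}}. \tag{23}$$

*Proof.* Let $\tilde w$ denote the word $w$ reversed, with $a$ and $b$ exchanged. Put $w_1=a$ and $w_{n+1}=w_na\tilde w_n$. By induction, the four blocks of level $n$ read $w_na$, $\tilde w_na$, $w_nb$ and $\tilde w_nb$.

**Half filling.** If its middle potential is set to zero, the chain $w_m$ has a spectrum symmetric about zero. By interlacing, $Z_m(0)=N/2+O(1)$. We therefore work at $E=0$.

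Place $w_n$ between the sites $0$ and $2^n$. Use the $\ell^2$ inner product in which these two end sites have weight $1/2$. Let $f=u(0,\cdot)$, $h=u(\cdot,2^n)$ and $p_n=u(0,2^n)$. We claim that

$$\|f\|^2=L_n,\qquad\|h\|^2=R_n,\qquad\langle f,h\rangle=C_n,\qquad vp_n=\tau_n .$$

This is immediate for $n=1$. A solution $\Psi$ on $w_{n+1}$ corresponds to a pair $(\psi,\chi)$ of solutions on $w_n$, through $\Psi_k=\psi_k$ and $\Psi_{2^{n+1}-k}=(-1)^k\chi_k$. The matching condition at the middle site is $\chi=\psi+v\psi_{2^n}h$, and $\|\Psi\|^2=\|\psi\|^2+\|\chi\|^2$. So the new $f$ is the pair $(f,\,f+\tau_nh)$, and the new $h$ is $(-f+\tau_nh,\,-f)$. This gives $p_{n+1}=\tau_np_n$ and the recursion (22), proving the claim.

The quantity $\hat g_n^2=(L_nR_n-C_n^2)/p_n^2$ is the sum in (1) taken with the weighted end sites. From (22),

$$\hat g_{n+1}^2=4\hat g_n^2+v^2R_n^2. \tag{24}$$

By reflection, $\tilde w_n$ has the same $\hat g_n$. Comparing the terms that involve an end site shows that $|g^2-\hat g_n^2|\le L_n+R_n$ for each of the four blocks.

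Suppose $v<1$. Since $|\tau_n|=v^{2^n}$ is summable, (22) shows that $L_n,R_n,C_n=O(2^n)$. It then shows that $2^{-n}L_n$ and $2^{-n}R_n$ have a common limit $K$, with $2^{-n}L_n=K+O(v^{2^n})$. Because $L_n\ge f_1^2=1$, this forces $K>0$. By (24), $\gamma_n\sim vK\sqrt n/2$. Proposition 2(b) gives (23) and $NI\to0$.

Suppose $v\ge1$. We have $\tau_nC_n<0$ for every $n$, so $R_n\ge L_n$. Thus $v^2R_n^2\ge v^2L_nR_n\ge\tau_n^2\hat g_n^2$, and (24) gives $\hat g_{n+1}^2\ge5\hat g_n^2$. Every block of level $n+2$ contains $w_n$ with a neighbouring site on each side. Hence $\gamma_{n+2}\ge2^{-n-2}\hat g_n\to\infty$. By Proposition 2(a,c), the ring is an insulator.

**Quarter filling.** Take $E=-\sqrt{2+v^2}$. The diagonal entries of $H-E$ are $x=-v-E$ and $y=v-E$, with $0<x<y$ and $xy=2$. The chain consists of segments $aab$ and $abb$ in alternation, separated by single sites. The segment $aab$ has determinant $-\lambda$ and one negative eigenvalue. The segment $abb$ has determinant $\lambda$ and is positive definite.

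Eliminate these segments by a Schur complement. The diagonal entry of a site following $aab$ decreases by $(y^2-x^2)/\lambda=x+y$. That of a site following $abb$ is unchanged. The complement is thus tridiagonal, with diagonal entries alternately $\le-x$ and $\ge x$. It is boundedly invertible, and half of its levels are negative.

So $E$ lies in a gap, with two levels below it per eight sites. This gap has $\mathcal N=1/4$, and Proposition 2(a,c) applies. $\square$

## 4 Discussion and conclusion

Theorems 1–3 settle the six TM, PD and PF cases of [1] at every potential strength. Five of the numerical classifications are confirmed. The half-filled PF ring is an insulator, and (24) explains why short rings do not show this. For fixed $n$ and small $\lambda$ it gives $4^{1-n}\hat g_n^2=1+\lambda^2n/16+O(\lambda^4)$, while the rings of [1] have $n\le8$ and $\lambda\le1$.

The terms of (11) are, up to a common factor, the squared Fourier amplitudes of the TM blocks at twice the Fermi wave number. A condition on weak backscattering thus decides conduction at every strength. Over one period of the factors in (11), their product is $3$ for $\nu=1/3$, exactly $1$ for $\nu=1/15$, and about $0.51$ for $\nu=1/17$. So the TM ring insulates at $1/3$ and $1/15$ but conducts at $1/17$.

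The conducting TM fillings form an uncountable set, since (11) holds whenever the ones in the binary expansion of $\nu$ are sufficiently far apart. They therefore go well beyond the countable family of [5]. They nevertheless have measure zero, because $\log|2\sin\pi x|$ has mean zero and ergodic sums of mean zero almost never tend to $-\infty$ [18].

The PD ring insulates at both fillings examined in [1], but not at all fillings. Since $\mu(1/3)=-\mu(2/3)=1/\sqrt3$, it conducts at $1/3$ and insulates at $2/3$ for every $\lambda>0$. In particular, the admissible gap label $1/3$ does not belong to an open gap.

We have not treated irrational PD fillings, the other PF fillings, or the Rudin–Shapiro ring. Proposition 2 applies to all of these, since the Rudin–Shapiro rule also has properties (P1) and (P2). What is missing there is control of the growth of $\gamma_n$.
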